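\documentclass[10pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bD}{\mathbb D}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mO}{\mathcal O}
\newcommand{\mP}{\mathcal P}
\newcommand{\mV}{\mathcal V}
\newcommand{\mW}{\mathcal W}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\iCat}{\infty\mathrm{Cat}}
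\newcommand{\OCat}{{\mathrm{Cat}\boxtimes}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\N}{\mathrm N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\at}[1]{\langle #1\rangle}
\DeclareMathOperator*{\colim}{colim}

\title{\textsc{Trees and Interchange in Oriented Category Theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oriented category is a category enriched in $(\infty,\infty)$-categories under the Gray tensor product. Gepner and Heine presented oriented categories as presheaves on wedges of suspended cubes, and compared them with $(\infty,\infty)$-categories. We prove optimal forms of both results. Oriented categories are the Segal presheaves on a category of planar trees, and a full subcategory is dense if and only if every tree is a retract of one of its objects. It follows that the category of oriented categories has exactly four autoequivalences. A univalent oriented category is an $(\infty,\infty)$-category if and only if its interchange cells are invertible, and no type of interchange cell can be omitted from this condition. Without univalence the comparison functor is not fully faithful, and we determine exactly the targets for which it is.
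\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Oriented category theory}

The Gray tensor product $\bt$ of higher categories adds dimensions, as the product of cell complexes does. Cylinders, cones and suspensions are built from it, and they respect enrichment in $\bt$ but not enrichment in the cartesian product. Gepner and Heine \cite{GH} therefore study categories enriched in $(\iCat,\bt)$, which they call \emph{oriented categories}. These form a category $\OCat$.

An oriented category has cells of all dimensions, like an $\infty$-category. The difference lies in the interchange law. Let $p,q\geq1$. Composing a $p$-cell of $\Mor(a,b)$ with a $q$-cell of $\Mor(b,c)$ produces a $(p+q)$-cell of $\Mor(a,c)$, which we call an \emph{interchanger of type $(p,q)$}. For $p=q=1$ it points from one of the two horizontal composites of a pair of $2$-cells to the other. Every $\infty$-category $C$ determines an oriented category $jC$ whose interchangers are identities.

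\subsection{Cubes and strict interchange}

There are two main results in \cite{GH}. The first presents $\OCat$ by presheaves on wedges of suspended cubes. These are subject to a Segal condition and to three further families of conditions on their morphism presheaves. Cubes enter because the underlying density theorem needs a site closed under $\bt$. The second result states that $j$ is fully faithful, and that its image consists of the oriented categories in which every composition map $\bD^p\bt\bD^q\to\Mor(a,c)$ factors through $\bD^p\times\bD^q$.

This leaves two questions. Which sites present oriented categories, and is there a smallest one? And what exactly must be checked, under which hypotheses, to recognize an $\infty$-category among oriented categories? We answer both.

\subsection{Main results}

The objects of Joyal's category $\Theta$ are planar rooted trees. Each is a wedge $St_1\vee\dots\vee St_n$ of suspensions of smaller trees, and each is glued from disks:
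\begin{equation}\label{glob}
T=\bD^{i_0}\sqcup_{\bD^{j_1}}\bD^{i_1}\sqcup_{\bD^{j_2}}\cdots\sqcup_{\bD^{j_r}}\bD^{i_r}.
\end{equation}
Forming the same wedge in $\OCat$ gives an \emph{oriented tree} $T^\bt$. The oriented trees span an ordinary category $\Theta_\bt$, whose morphisms are described by maps of chain complexes.

\begin{theorem}[Theorems \ref{segal} and \ref{minimal}]\label{A}\leavevmode
\begin{enumerate}
\item The nerve identifies $\OCat$ with the category of presheaves of spaces $F$ on $\Theta_\bt$ such that, for every tree \eqref{glob},
\[
F(T^\bt)\simeq F(\bD^{i_0})\times_{F(\bD^{j_1})}\cdots\times_{F(\bD^{j_r})}F(\bD^{i_r}).
\]
\item A small full subcategory of $\OCat$ is dense if and only if every oriented tree is a retract of one of its objects. The same holds for univalent oriented categories.
\end{enumerate}
\end{theorem}

So the Segal conditions alone suffice, and the site cannot be made smaller except by omitting retracts. Trees are not closed under $\bt$. Part (1) rests on removing the closure hypothesis from the density theorem of \cite{GHa,GH}.

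\begin{theorem}[Theorem \ref{dense}]
Let $\mW$ be a presentably monoidal category and $\mA\subset\mW$ any small dense full subcategory. Then $\mW$-enriched categories are the Segal presheaves on $\Delta\wr\mA$ whose morphism presheaves are represented by objects of $\mW$.
\end{theorem}

Part (2) makes $\Theta_\bt$ intrinsic to $\OCat$. This allows us to show that the involutions found in \cite[\S3.3]{GH} are the only symmetries.

\begin{corollary}[Theorem \ref{aut}]
The space of autoequivalences of $\OCat$ is the discrete group $\bZ/2\times\bZ/2$.
\end{corollary}

For the second question, write $C_k$ for the space of $k$-cells of $C$. We call $C$ \emph{$r$-separated} if the map $C_k\to C_{k+1}$ forming identities is a monomorphism of spaces for all $k\geq r$. Univalent and strict $\infty$-categories are $0$-separated. An oriented category is $2$-separated if its morphism $\infty$-categories are $1$-separated.

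\begin{theorem}[Theorems \ref{embed}, \ref{range} and \ref{indep}]\label{B}\leavevmode
\begin{enumerate}
\item A $2$-separated oriented category is of the form $jC$ if and only if its interchangers are identities. If its morphism $\infty$-categories are univalent, this says that its interchangers are invertible.
\item An $\infty$-category $C$ is $2$-separated if and only if $\Map(D,C)\to\Map(jD,jC)$ is an equivalence for every $\infty$-category $D$.
\item For all $m,n\geq1$ there is a univalent oriented category which has a noninvertible interchanger of type $(m,n)$, and whose interchangers of all other types are identities.
\end{enumerate}
\end{theorem}

The main ingredient identifies the cartesian product as a localization of the Gray tensor product at explicit cells.

\begin{theorem}[Theorem \ref{collapse} and Corollary \ref{sharp}]\label{C}
An $\infty$-category $C$ is $1$-separated if and only if
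\[
\Map(X\times Y,C)\to\Map(X\bt Y,C)
\]
is a monomorphism for all $X,Y$. In this case the image consists of the functors which send all interchangers to identities.
\end{theorem}

These results also correct \cite[Theorems 4.1.10 and 4.2.7]{GH}, which assert that $X\bt Y\to X\times Y$ is an epimorphism and that $j$ is fully faithful. They are stated for $\infty$-categories that need not be univalent, and in that generality they fail (Example \ref{counter}). In the univalent setting both assertions are true, and follow from Theorems \ref{B} and \ref{C}. We do not use them.

\subsection{Relation to other work}

Theorem \ref{A}(1) is the Gray analogue of the nerve theorems of Berger \cite{Be} and Rezk \cite{Re}. Rezk's wreath construction already allows an arbitrary site when the monoidal structure is cartesian. Presentations of $\iCat$ on sites closed under $\bt$ are due to Campion \cite{Ca3}, Gepner--Heine \cite{GH2} and Keidar--Neuhauser \cite{KN}. Each gives a presentation of $\OCat$ through \cite[Theorem 2.4.8]{GH}. By Theorem \ref{A}(2), all the resulting sites contain $\Theta_\bt$ up to retracts.

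The cartesian analogue of Theorem \ref{A}(2), that $\Theta$ is the smallest dense subcategory of $\iCat$ up to retracts, is known. It is recorded in \cite[footnote 1]{Ca1} with a reference to MathOverflow, and our proof covers it as well. The spheres in that proof are, in the cartesian case, the boundaries of the cells in Berger's realization of $\Theta$ \cite{Be}. Computing autoequivalences on a dense subcategory follows Barwick--Schommer-Pries \cite{BSP} and Ara--Groth--Guti\'errez \cite{AGG}. The compatibility of dualities with the strict Gray product is studied by Ara--Maltsiniotis \cite[Appendix A]{AM}.

For $(\infty,2)$-categories, lax transformations with invertible naturality cells are identified with natural transformations in \cite[2.7.12]{AGH}. Loubaton's marked Gray cylinders \cite{Lo1} interpolate between $X\bt\bD^1$ and $X\times\bD^1$, and the introduction of \cite{GH2} describes the cartesian product as a localization of the Gray product. The decomposition of $SA\bt SB$ that we use is found in \cite{Lo2} and \cite[Theorem 4.2.11]{GH}. Deducing the embedding from a monomorphism statement about functors out of $X\times Y$ is the strategy of \cite{GH}.

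\subsection{Notation and terminology}

We keep the conventions of \cite{GH}. A category is an $(\infty,1)$-category, and an $\infty$-category is an $(\infty,\infty)$-category which need not be univalent.
\begin{enumerate}
\item $\mP(\mC)$ is the category of presheaves of spaces on $\mC$, and $|F|$ is the colimit of a presheaf $F$. The $n$-sphere is $\bS^n$, with $\bS^{-1}=\emptyset$.
\item $\mW\text{-}\Cat$ is the category of $\mW$-enriched categories, not necessarily univalent. Composition has the form $\Mor(a,b)\ot\Mor(b,c)\to\Mor(a,c)$.
\item The suspension $Sw$ has objects $0,1$ and $\Mor(0,1)=w$. As a functor to bipointed enriched categories, $S$ is left adjoint to $\Mor$. The disks are $\bD^n=S\bD^{n-1}$.
\item A $k$-cell of $C$, for $k\geq1$, is an \emph{identity} if it lies in the essential image of $C_{k-1}\to C_k$. Composites of identities are identities.
\end{enumerate}
Passing to opposite enriched categories translates everything to antioriented categories. We do not treat the bioriented categories of \cite{GH}.

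\section{Higher categories}

\subsection{$\infty$-Categories and the Gray tensor product}

We recall the results that we use. The category $\iCat$ consists of the presheaves on $\Theta$ which carry the decompositions \eqref{glob} to iterated pullbacks. It is cartesian closed, generated under colimits by the disks, and equivalent to $(\iCat,\times)\text{-}\Cat$. Its set-valued objects are the strict $\infty$-categories. See \cite{Be,Re} and \cite[\S2.5]{GH}. Every chain in the poset $[1]\times[1]$ lies in one of the two maximal chains, so evaluation on trees gives a natural pushout
\begin{equation}\label{prod}
SA\times SB\simeq(SA\vee SB)\sqcup_{S(A\times B)}(SB\vee SA).
\end{equation}

By Steiner \cite{St}, finite augmented directed complexes with a strongly loop-free unital basis embed fully faithfully into strict $\infty$-categories. We call them \emph{Steiner complexes}, and identify them with their images. A $k$-cell $x$ is a table of chains. Its top entry $[x]$ is a nonnegative combination of $k$-dimensional basis elements. It is additive under composition of $k$-cells, and vanishes exactly if $x$ is an identity. Each basis element $b$ gives a cell $\at b$, its \emph{atom}, with entries $\at b_k^\pm$. Every $k$-cell is a composite of atoms of dimension at most $k$, regarded as $k$-cells.

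Trees are Steiner complexes, and Steiner complexes are closed under suspension and tensor product. The complex $SA$ has basis $v_-,v_+$ and $sa$, with $d(sa)=s(da)+\epsilon(a)(v_+-v_-)$. Here $\epsilon$ is the augmentation, extended by zero. We write $v_-,v_+,e$ for the basis of $\bD^1$. In a tensor product,
\begin{equation}\label{atoms}
d(a\ot b)=da\ot b+(-1)^{|a|}a\ot db,\qquad
\at{a\ot b}_k^\alpha=\sum_{i+l=k}\at a_i^\alpha\ot\at b_l^{(-1)^i\alpha}.
\end{equation}

\begin{theorem}[Campion \cite{Ca2,Ca3}]\label{campion}\leavevmode
\begin{enumerate}
\item There is a presentably monoidal structure $\bt$ on $\iCat$, with unit $\bD^0$, which extends the tensor product of Steiner complexes.
\item Let $X$ be a subcomplex of a Steiner complex $Y$ which omits a single basis element $b$, of dimension $k$. Then the atom $\at b$ exhibits $Y$ as the pushout $X\sqcup_{\partial\bD^k}\bD^k$ in $\iCat$.
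\end{enumerate}
\end{theorem}

The projections give maps $\pi=\pi_{X,Y}:X\bt Y\to X\times Y$. They make the identity a lax monoidal functor $(\iCat,\times)\to(\iCat,\bt)$, which induces $j:\iCat\to\OCat$ \cite[\S4.2]{GH}. The classifying space functor $|-|$ takes both $\times$ and $\bt$ to the product of spaces; see \cite{CM} and \cite[Remark 3.1.6]{GH}.

\subsection{Enriched categories as presheaves}

Let $\mW$ be a presentably monoidal category and $\mA\subset\mW$ a small dense full subcategory.

\begin{notation}
The monoidal structure classifies a cartesian fibration over $\Delta$. Its objects are $[n](w)=[n](w_1,\dots,w_n)$ with $w_i\in\mW$, and
\begin{equation}\label{maps}
\Map([m](a),[n](w))=\coprod_{\phi:[m]\to[n]}\ \prod_{k=1}^m\Map_\mW\bigl(a_k,\,w_{\phi(k-1)+1}\ot\cdots\ot w_{\phi(k)}\bigr).
\end{equation}
Let $\Delta\wr\mA$ be the full subcategory of objects with labels in $\mA$. Sending $[n](a)$ to $Sa_1\vee\dots\vee Sa_n$ defines a functor to $\mW\text{-}\Cat$, and so a nerve functor $\N:\mW\text{-}\Cat\to\mP(\Delta\wr\mA)$.
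\end{notation}

\begin{definition}
For $F\in\mP(\Delta\wr\mA)$ and $x,y\in F([0])$, let $\Mor_F(x,y)\in\mP(\mA)$ be the fiber of $F([1](-))\to F([0])^2$ over $(x,y)$. We call $F$ \emph{admissible} if
\[
F([n](a))\simeq F([1](a_1))\times_{F([0])}\cdots\times_{F([0])}F([1](a_n))
\]
for all $[n](a)$, and every $\Mor_F(x,y)$ lies in the image of $\mW\to\mP(\mA)$.
\end{definition}

The following is \cite[Theorem 2.4.8 and Proposition 2.4.16]{GH}, which extends \cite[Theorem 4.5.3]{GHa}.

\begin{theorem}\label{closed}
If $\mA$ contains the unit and is closed under $\ot$, then $\N$ is fully faithful and its image consists of the admissible presheaves.
\end{theorem}

\subsection{Density}

Let $\mV\subset\mW$ be the smallest full monoidal subcategory containing $\mA$. It is small, and it is dense because it contains a dense subcategory. Write $i:\Delta\wr\mA\to\Delta\wr\mV$ for the inclusion.

\begin{notation}
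For $w\in\mV^n$ let $\Delta^n(w)\in\mP(\Delta\wr\mA)$ be the presheaf \eqref{maps}. For a simplicial subset $K\subset\Delta^n$ let $K(w)\subset\Delta^n(w)$ consist of the maps for which $\phi$ is a simplex of $K$. The construction $K\mapsto K(w)$ preserves pushouts. It sends a $k$-dimensional face of $\Delta^n$ to $\Delta^k(w')$, where the $w'_l$ are tensor products of consecutive $w_i$.

If $\phi$ is surjective, then for $1\leq l\leq n$ there is a unique index $k(l)$ at which $\phi$ steps from $l-1$ to $l$. We call the maps $a_{k(l)}\to w_l$ the \emph{components}. For a sieve $P\subset\prod_l\mA_{/w_l}$ let $\Delta^n(w)_P\subset\Delta^n(w)$ consist of $\partial\Delta^n(w)$ and of the maps with $\phi$ surjective whose tuple of components lies in $P$.
\end{notation}

\begin{lemma}\label{cell}
For $n\geq1$ the following square is a pushout of presheaves:
\[
\xymatrix{
\colim\limits_{a\in P}\partial\Delta^n(a)\ar[r]\ar[d]&\colim\limits_{a\in P}\Delta^n(a)\ar[d]\\
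\partial\Delta^n(w)\ar[r]&\Delta^n(w)_P.
}
\]
\end{lemma}

\begin{proof}
Evaluate at $[m](b)$ and decompose according to $\phi$. If $\phi$ is not surjective, both horizontal maps are equivalences. If $\phi$ is surjective, the left terms are empty. The right map is then, up to factors $\Map(b_k,1)$ that do not depend on $a$, the map from $\colim_{a\in P}\prod_l\Map(b_{k(l)},a_l)$ to the space of tuples $(b_{k(l)}\to w_l)$ in $P$. This is an equivalence by the Yoneda lemma.
\end{proof}

\begin{proposition}\label{spine}
Let $F$ be admissible, $w\in\mV^n$, and $I^n\subset\Delta^n$ the spine.
\begin{enumerate}
\item For $n=1$, the fiber of $\Map(\Delta^1(w),F)\to F([0])^2$ over $(x,y)$ is naturally $\Map_\mW(w,M)$, where $M$ represents $\Mor_F(x,y)$.
\item The functor $\Map(-,F)$ inverts $I^n(w)\to\Delta^n(w)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): By Lemma \ref{cell} the fiber is the limit of $\Map(a,M)$ over $a\in\mA_{/w}$. This is $\Map(w,M)$ by density.

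(2): Call a map an \emph{$F$-equivalence} if $\Map(-,F)$ inverts it. Call a square \emph{exact} if $\Map(-,F)$ sends it to a pullback. We view squares as morphisms of arrows. A functor $h$ from $\mV^n$ to arrows of presheaves is \emph{continuous} if, in each variable separately, the square $\colim h(u_\alpha)\to h(u)$ is exact whenever $u=\colim u_\alpha$ is a colimit in $\mW$ with all terms in $\mV$. Treating one variable at a time, we see that for continuous $h$ the square
\begin{equation}\label{canon}
\colim_{a\in\prod_l\mA_{/w_l}}h(a)\longrightarrow h(w)
\end{equation}
is exact. For $n\geq2$ consider
\[
\Lambda^n_1(w)\xrightarrow{\ c_n(w)\ }\partial\Delta^n(w)\xrightarrow{\ b_n(w)\ }\Delta^n(w),\qquad h_n=b_nc_n.
\]
We prove by induction on $n$ that $b_n$ is continuous and, for $n\geq2$, that $h_n(w)$ is an $F$-equivalence for all $w$. The boundary inclusion $b_1$ is continuous by (1). Let $n\geq2$.

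The inclusion $I^n\subset\Lambda^n_1$ is a composite of cobase changes of the inclusions $\Lambda^k_1\subset\Delta^k$ with $2\leq k<n$. Indeed, attach the proper faces $(i_0<\dots<i_k)$ with $k\geq2$ and $i_1=i_0+1$, by decreasing $i_0$ and then by increasing $k$. By induction, $I^n(w)\to\Lambda^n_1(w)$ is therefore an $F$-equivalence. Since $F$ is admissible, it follows that $h_n(a)$ is an $F$-equivalence for $a\in\mA^n$.

The map $c_n(w)$ is naturally a cobase change of $b_{n-1}(w_1\ot w_2,w_3,\dots,w_n)$. As $\ot$ preserves colimits in each variable, $c_n$ is continuous. So \eqref{canon} is exact for $c_n$. It is exact for $b_n$ by Lemma \ref{cell}, and hence for $h_n$ by pasting. Its source for $h_n$ is a colimit of $F$-equivalences, so $h_n(w)$ is an $F$-equivalence.

In particular $h_n$ is continuous. Since $c_n$ is continuous, the pasting law shows that $b_n$ is continuous. This completes the induction, and $I^n(w)\to\Lambda^n_1(w)\to\Delta^n(w)$ is a composite of $F$-equivalences.
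\end{proof}

\begin{theorem}\label{dense}
For every small dense full subcategory $\mA\subset\mW$, the nerve $\N:\mW\text{-}\Cat\to\mP(\Delta\wr\mA)$ is fully faithful, and its image consists of the admissible presheaves.
\end{theorem}

\begin{proof}
By Theorem \ref{closed} for $\mV$, it suffices to show that $i^*$ is an equivalence on admissible presheaves. It clearly preserves them. Its right adjoint is given by $(i_*F)([n](w))=\Map(\Delta^n(w),F)$, and preserves them by Proposition \ref{spine}. The counit $i^*i_*\to\id$ is invertible since $i$ is fully faithful. A map of admissible presheaves is invertible if it is so on $[0]$ and on the objects representing the morphism presheaves. Since $\mA$ is dense, $i^*$ is therefore conservative on admissible presheaves. So the unit is invertible as well.
\end{proof}

\section{Oriented categories}

In this section $\ot$ denotes either $\times$ or $\bt$, and $\mC_\ot=(\iCat,\ot)\text{-}\Cat$. Thus $\mC_\times=\iCat$ and $\mC_\bt=\OCat$.

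\subsection{Oriented trees}

\begin{definition}
Let $\Theta_\ot=\Delta\wr\Theta$, formed in $(\iCat,\ot)$. We call its objects trees. The objects of $\Theta_\bt$ are the \emph{oriented trees}.
\end{definition}

We have $\Theta_\times=\Theta$. By \eqref{maps} and Theorem \ref{campion}, $\Theta_\bt$ is an ordinary category with the same objects. A morphism $[m](a)\to[n](t)$ is a monotone map $\phi$ together with maps of augmented directed complexes from $a_k$ to $t_{\phi(k-1)+1}\ot\cdots\ot t_{\phi(k)}$.

\begin{example}
The atom $\bD^2\to\bD^1\bt\bD^1$ defines a morphism $\bD^3\to(\bD^2\vee\bD^2)^\bt$. It corepresents the interchanger of type $(1,1)$. The corresponding $3$-cell of the $\infty$-category $\bD^2\vee\bD^2$ is an identity.
\end{example}

\begin{theorem}\label{segal}
The category $\Theta_\bt$ is a dense full subcategory of $\OCat$. A presheaf on $\Theta_\bt$ is a nerve if and only if it carries all decompositions \eqref{glob} to iterated pullbacks.
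\end{theorem}

\begin{proof}
Apply Theorem \ref{dense} with $\mA=\Theta$. By \eqref{maps}, representable presheaves satisfy the Segal condition in the definition of admissibility. Their morphism presheaves are nerves of tensor products of trees or of the empty $\infty$-category. So they are admissible, and $\Theta_\bt\to\OCat$ is fully faithful.

The decomposition of $[n](t)$ is obtained by suspending those of the $t_l$ and gluing them along $\bD^0$. The stated conditions for $n=1$ therefore say that all $\Mor_F(x,y)$ are $\infty$-categories. Given these, the conditions for $n\geq2$ are the Segal condition in the definition of admissibility.
\end{proof}

\begin{lemma}\label{retracts}
The subcategory $\Theta_\ot\subset\mC_\ot$ is closed under retracts.
\end{lemma}

\begin{proof}
Let $R$ be a retract of $[n](t)$, with idempotent $u$. On objects $u$ is a monotone idempotent, with image $i_0<\dots<i_m$. Between $i_{k-1}$ and $i_k$ it jumps exactly once, say from $l-1$ to $l$. So the idempotent on $t_{i_{k-1}+1}\ot\cdots\ot t_{i_k}$ factors through the projection to $t_l$, and $r_k=\Mor_R(i_{k-1},i_k)$ is a retract of $t_l$. It is a tree: for $\times$ by induction on the height, and then for $\bt$ by the cartesian case. The composition maps of $R$ along increasing sequences of objects are retracts of equivalences. Its endomorphism objects are trivial, and its backward morphism objects are empty. Hence $R\simeq[m](r)$.
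\end{proof}

\subsection{Dense subcategories}

\begin{notation}
The number of edges of a tree is given by $\ell([0])=0$ and $\ell([n](t))=n+\sum_l\ell(t_l)$. For $T\in\Theta_\ot$ let $\partial T\in\mP(\Theta_\ot)$ be the sieve of maps to $T$ which have no section.
\end{notation}

\begin{proposition}\label{sphere}
For every $T\in\Theta_\ot$ we have $|\partial T|\simeq\bS^{\ell(T)-1}$.
\end{proposition}

\begin{proof}
Every map to $[0]$ has a section, so $\partial[0]=\emptyset$. Let $T=[n](t)$ with $n\geq1$.

We claim that $f:[m](a)\to T$ has a section if and only if $\phi$ is surjective and every component $a_{k(l)}\to t_l$ has a section. Suppose $\phi$ is surjective, and let $s:T\to[m](a)$ lie over a section $\psi$ of $\phi$. Then the $l$-th component of $fs$ is
\[
t_l\to a_{\psi(l-1)+1}\ot\cdots\ot a_{\psi(l)}\to a_{k(l)}\to t_l,
\]
where the middle map is the projection. The projection has a section, because trees are nonempty. This proves both implications. Thus $\partial T=\Delta^n(t)_P$, where $P$ consists of the tuples in which some map has no section.

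Next let $w_1,\dots,w_k$ be tensor products of trees, so that each $|w_l|$ is contractible. By Lemma \ref{cell}, $|\Delta^1(w_l)|$ is the unreduced suspension of $|w_l|$. Constant presheaves are admissible, so $|\Delta^k(w)|\simeq|I^k(w)|$ by Proposition \ref{spine}. Hence $|\Delta^k(w)|$ is contractible. By induction on simplices, the natural map $|K(w)|\to|K|$ is an equivalence for every $K\subset\Delta^k$.

Applying $|-|$ to Lemma \ref{cell} now gives
\[
|\partial T|\simeq\bS^{n-1}\sqcup_{\bS^{n-1}\times|P|}|P|=\bS^{n-1}*|P|.
\]
As a presheaf on $\Theta^n$, the sieve $P$ is the source of the external pushout product of the maps $\partial t_l\to t_l$ in $\mP(\Theta)$. So $|P|$ is the join $|\partial t_1|*\cdots*|\partial t_n|$. The result follows for $\times$ by induction on the height, and then for $\bt$.
\end{proof}

Constant presheaves identify spaces with a full subcategory of $\mC_\ot$. The inclusion has the left adjoint $C\mapsto|\N C|$.

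\begin{theorem}\label{minimal}
Let $\mC$ be a reflective full subcategory of $\mC_\ot$ which contains the trees and the spaces, such as $\mC_\ot$ itself or its subcategory of univalent objects. A small full subcategory $\mB\subset\mC$ is dense if and only if every tree is a retract of an object of $\mB$.
\end{theorem}

\begin{proof}
Suppose every tree is such a retract. The subcategory $\mB\cup\Theta_\ot$ is dense because it contains $\Theta_\ot$, and restriction $\mP(\mB\cup\Theta_\ot)\to\mP(\mB)$ is an equivalence. So $\mB$ is dense.

Conversely, let $\mB$ be dense and let $T$ be a tree. For a small full subcategory $\mB'\subset\mC$, let $R(\mB')\subset\mB'_{/T}$ consist of the maps without a section, and let $X(\mB')\in\mC$ be the colimit of the forgetful functor on $R(\mB')$. Suppose $\mB'\subset\mB''$ and $\mB'$ is dense. The slice of $R(\mB')$ over an object $b\to T$ of $R(\mB'')$ is $\mB'_{/b}$, whose colimit is $b$. So the forgetful functor on $R(\mB'')$ is left Kan extended from $R(\mB')$, and $X(\mB')\simeq X(\mB'')$. It follows that
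\[
X(\mB)\simeq X(\mB\cup\Theta_\ot)\simeq X(\Theta_\ot).
\]
If $T$ were not a retract of an object of $\mB$, then $R(\mB)=\mB_{/T}$ and $X(\mB)\simeq T$. The left adjoint from $\mC$ to spaces preserves colimits and sends trees to the point. Applying it to $T\simeq X(\Theta_\ot)$ would show that $|\partial T|$ is contractible. This contradicts Proposition \ref{sphere}.
\end{proof}

Together with Lemma \ref{retracts} we obtain:

\begin{corollary}\label{smallest}
Among the small dense full subcategories of $\mC_\ot$ that are closed under retracts, $\Theta_\ot$ is the smallest.
\end{corollary}

\subsection{Oriented opposites are the only symmetries}

In \cite[\S3.3]{GH} two autoequivalences of $\OCat$ are constructed. The first, $(-)^\op$, reverses the cells of odd dimension. The second, $(-)^\cop$, reverses all cells of dimension at least $2$.

\begin{theorem}\label{aut}
The space $\Aut(\OCat)$ is the discrete group $\bZ/2\times\bZ/2$ generated by $(-)^\op$ and $(-)^\cop$.
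\end{theorem}

\begin{proof}
We treat $\times$ and $\bt$ together at first. An autoequivalence $\Phi$ of $\mC_\ot$ preserves $\Theta_\ot$ by Corollary \ref{smallest}. By density, restriction embeds $\Aut(\mC_\ot)$ into $\Aut(\Theta_\ot)$. The latter is discrete, because $\Theta_\ot$ is an ordinary category whose only isomorphisms are identities.

Trees of height at most $k$ do not detect that $\partial\bD^{k+1}\to\bD^{k+1}$ is noninvertible, and a tree of height at least $k$ has $\bD^k$ as a retract. So the disks form the smallest set of trees which is closed under retracts and detects equivalences. They are linearly ordered by retracts, so $\Phi$ fixes each of them. Let $\delta_k=\pm1$ record whether $\Phi$ fixes or exchanges the two split monomorphisms $\bD^{k-1}\to\bD^k$. The signs $(\delta_k)_{k\geq1}$ depend multiplicatively on $\Phi$.

Suppose $\delta_1=1$. Then $\Phi$ preserves the trees $St$, which are those with two objects. It preserves their bipointings, as one sees from the maps $St\to\bD^1$. The functor $S$ from $\iCat$ to bipointed objects of $\mC_\ot$ is fully faithful and preserves colimits. Hence $\Phi S\simeq S\Psi$ for an autoequivalence $\Psi$ of $\iCat$, whose signs are $\psi_k=\delta_{k+1}$. As $\Phi$ preserves wedges, $\Phi([n](t))=[n](\Psi t)$. Passing to right adjoints gives $\Psi\Mor_C(x,y)\simeq\Mor_{\Phi C}(\Phi x,\Phi y)$. In particular we obtain isomorphisms
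\[
\theta:\Psi(t_1\ot\cdots\ot t_r)\simeq\Psi t_1\ot\cdots\ot\Psi t_r,
\]
natural in the trees $t_l$. The functor $\Phi$ sends a morphism $(\phi,(f_k))$ of $\Theta_\ot$ to $(\phi,(\theta\circ\Psi f_k))$.

Let $\ot=\times$. Naturality for the maps $t_l\to\bD^0$ shows that $\theta$ is the canonical map. So $\Phi$ on trees of height at most $h+1$ is determined by $\Psi$ on trees of height at most $h$. By induction on $h$, an autoequivalence with trivial signs is the identity. Every sequence of signs is realized by the duality which reverses the corresponding dimensions. So every autoequivalence of $\iCat$ is a duality, as in \cite{BSP}.

Let $\ot=\bt$. After composing with $(-)^\op$ we may assume $\delta_1=1$. Then $\Psi$ is a duality. On associated chain complexes it keeps the basis and multiplies the differential in degree $k$ by $\psi_k$. The isomorphism $\theta$ induces a bijection of bases. If the $t_l$ are disks, it fixes the unique basis element of top degree. By naturality for atoms it then fixes every basis element $a_1\ot\cdots\ot a_r$, for all trees $t_l$. For the top element $a\ot b$ of $\bD^p\bt\bD^q$, with $p,q\geq1$, compatibility with differentials reads
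\[
\psi_{p+q}\bigl(da\ot b+(-1)^pa\ot db\bigr)=\psi_p\,da\ot b+(-1)^p\psi_q\,a\ot db.
\]
So $\psi_p=\psi_q$ for all $p,q$. After composing with $(-)^\cop$ if necessary, all signs are trivial. Then $\Psi$ and $\theta$ are identities, and so is $\Phi$. Thus the sign homomorphism is injective, and its image is generated by the signs of $(-)^\op$ and $(-)^\cop$.
\end{proof}

\section{$\infty$-Categories as oriented categories}

\subsection{The cartesian product collapses the interchangers}

Recall that $C$ is $r$-separated if $C_k\to C_{k+1}$ is a monomorphism for all $k\geq r$. Taking fibers over $C_0\times C_0$ shows that $C$ is $(r+1)$-separated if and only if all $\Mor_C(x,y)$ are $r$-separated. Strict $\infty$-categories are $0$-separated. So are univalent ones, in which $C_k\to C_{k+1}$ is the inclusion of the components of invertible cells. In a univalent $\infty$-category, a cell is therefore an identity if and only if it is invertible.

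\begin{definition}
Let $x:\bD^p\to X$ and $y:\bD^q\to Y$ be cells with $p,q\geq1$. Their \emph{interchanger} is the cell
\[
\bD^{p+q}\to\bD^p\bt\bD^q\to X\bt Y,
\]
where the first map is the top atom. Its \emph{type} is $(p,q)$. The interchangers of an oriented category are the images of such cells under the composition maps.
\end{definition}

The map $\pi$ sends interchangers to identities, because $\bD^p\times\bD^q$ has only identities above dimension $\max(p,q)$.

\begin{definition}
Let $f:X\to Y$ send a family of cells $E$ to identities. We call $f$ an \emph{$r$-collapse of $E$} if, for every $r$-separated $C$, the map $f^*:\Map(Y,C)\to\Map(X,C)$ is a monomorphism whose image consists of the functors sending $E$ to identities.
\end{definition}

An $r$-collapse is also an $r'$-collapse for $r'\leq r$, and $E$ may be enlarged by any cells that $f$ sends to identities. The projection $p_k:\bD^{k+1}\to\bD^k$ is a $k$-collapse of the top cell.

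\begin{lemma}\label{formal}\leavevmode
\begin{enumerate}
\item A colimit of $r$-collapses in the arrow category is an $r$-collapse of the images of the given cells. In a pushout $f_1\sqcup_{f_0}f_2$, the cells coming from $f_0$ may be omitted.
\item If $f$ is an $r$-collapse of $E$, then $Sf$ is an $(r+1)$-collapse of $SE$.
\item If $f$ is an $r$-collapse of $E$ and $g$ is an $r$-collapse of $f(E')$, then $gf$ is an $r$-collapse of $E\cup E'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A limit of monomorphisms of spaces is a monomorphism, and a point lies in its image if and only if all its projections do. In a pushout, the condition for $f_1$ implies the condition for $f_0$. This proves (1). For (2) take fibers over $C_0\times C_0$. Part (3) is immediate.
\end{proof}

\begin{lemma}\label{times}
Let $Z$ be an $\infty$-category. If $C$ is $r$-separated, so is $\Fun(Z,C)$. If $f$ is a $0$-collapse of $E$, then $f\times Z$ is a $0$-collapse of the cells $(x,z)$ with $x\in E$ and $z$ an object of $Z$.
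\end{lemma}

\begin{proof}
We show by induction on $k$ that $p_k\times Z$ is a $k$-collapse of the top cells of $\bD^{k+1}\times\{z\}$, for all $Z$. By Lemma \ref{formal}(1) we may assume that $Z$ is a disk. The case $Z=\bD^0$ is clear, so let $Z=SA$. By \eqref{prod}, $p_k\times SA$ is a pushout of arrows whose outer terms are $p_k\vee SA$ and $SA\vee p_k$. These are cobase changes of $p_k$. The middle term is $\id_{SA}$ if $k=0$, and $S(p_{k-1}\times A)$ otherwise. So the claim follows from Lemma \ref{formal}.

By adjunction, $\Fun(Z,C)$ is $r$-separated if $C$ is. For $r=0$ we also see that a cell of $\Fun(Z,C)$ is an identity if and only if its value at every object is. Applying $f^*$ with target $\Fun(Z,C)$ gives the last statement.
\end{proof}

The next lemma is the case of disks of \cite[Theorem 4.2.11]{GH}. We include a proof because we need to know the maps.

\begin{lemma}\label{susp}
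Let $A,B$ be disks and $q:A\bt\bD^1\bt B\to A\times B$ the projection. Put $U=(SA\vee SB)\sqcup_{\partial\bD^1}(SB\vee SA)$. Then $\pi_{SA,SB}$ is the pushout in the arrow category of
\[
\id_U\longleftarrow S(\pi_{A,B}\sqcup\pi_{A,B})\longrightarrow Sq.
\]
On targets, the map from $Sq$ is the diagonal inclusion $S(A\times B)\to SA\times SB$.
\end{lemma}

\begin{proof}
By Theorem \ref{campion}(2), $U$ is the subcomplex of $SA\bt SB$ spanned by the basis elements with a vertex as a factor. Define $g:S(A\bt\bD^1\bt B)\to SA\bt SB$ by $v_\alpha\mapsto v_\alpha\ot v_\alpha$ and
\[
s(a\ot e\ot b)\mapsto sa\ot sb,\qquad
s(a\ot v_\alpha\ot b)\mapsto\epsilon(a)\,v_\alpha\ot sb+\epsilon(b)\,sa\ot v_{-\alpha}.
\]
By \eqref{atoms} this is a chain map. It sends the atom of $s(a\ot e\ot b)$ to the atom of $sa\ot sb$. Indeed, for both cells the entry of sign $\alpha$ is $v_\alpha\ot v_\alpha$ in degree $0$, and in degree $k\geq1$ it is
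\[
v_\alpha\ot s\at b^\alpha_{k-1}+s\at a^\alpha_{k-1}\ot v_{(-1)^k\alpha}+\sum_{i+l=k-2}s\at a_i^\alpha\ot s\at b_l^{(-1)^{i+1}\alpha}.
\]
Attaching these cells in order of dimension, Theorem \ref{campion}(2) shows that the left square below is a pushout. The right square is a pushout by \eqref{prod}.
\[
\xymatrix{
S(A\bt\partial\bD^1\bt B)\ar[r]\ar[d]&S(A\bt\bD^1\bt B)\ar[d]^g&S(A\times\partial\bD^1\times B)\ar[r]\ar[d]&S(A\times B)\ar[d]\\
U\ar[r]&SA\bt SB&U\ar[r]&SA\times SB
}
\]
The formula for $g$ shows that the projections define a map from the left square to the right one. All objects are strict, so there are no further coherences to check.
\end{proof}

\begin{theorem}\label{collapse}
For all $\infty$-categories $X,Y$ the map $\pi:X\bt Y\to X\times Y$ is a $1$-collapse of the interchangers.
\end{theorem}

\begin{proof}
By Lemma \ref{formal}(1), the pairs $(X,Y)$ for which this holds are closed under colimits in each variable. So let $X=\bD^m$ and $Y=\bD^n$, and induct on $m+n$. If $m=0$ or $n=0$, then $\pi$ is an equivalence. Otherwise put $A=\bD^{m-1}$ and $B=\bD^{n-1}$, and factor $q$ as
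\[
(A\bt\bD^1)\bt B\to(A\bt\bD^1)\times B\to(A\times\bD^1)\times B\to A\times B.
\]
The first map is a $0$-collapse by induction, since $A\bt\bD^1$ is built from disks of dimension at most $m$. By induction and Lemma \ref{times}, the second is a $0$-collapse of the cells $(x,b)$, where $x$ is an interchanger and $b$ an object. By Lemma \ref{times}, the third is a $0$-collapse of the cells $(a,e,b)$, where $a,b$ are objects. All these cells lift to $A\bt\bD^1\bt B$. So $q$ is a $0$-collapse by Lemma \ref{formal}(3). By induction $\pi_{A,B}$ is one as well. Lemmas \ref{formal} and \ref{susp} now show that $\pi_{X,Y}$ is a $1$-collapse of some family of cells.

It remains to show the following. If a functor $F$ on $X\bt Y$ sends the interchangers to identities, and $x$ is a $k$-cell with $\pi(x)$ an identity, then $F(x)$ is an identity. Both projections of the chain $[x]$ vanish. Its coefficients are nonnegative, so it involves no basis element $a\ot b$ in which $a$ or $b$ is a vertex. Write $x$ as a composite of atoms of dimension at most $k$. By additivity, the $k$-dimensional atoms which occur are those in the support of $[x]$, and these are interchangers. The other atoms are identities as $k$-cells. So $F(x)$ is a composite of identities.
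\end{proof}

The separation hypothesis cannot be weakened.

\begin{lemma}\label{fiber}
Let $c$ be a $k$-cell of an $\infty$-category $H$, with $k\geq1$. The fiber of $H_k\to H_{k+1}$ over $\id_c$ is a retract of the fiber of
\[
\pi^*:\Map(\bD^k\times\bD^1,H)\to\Map(\bD^k\bt\bD^1,H)
\]
over the composite $\bD^k\bt\bD^1\to\bD^k\xrightarrow{c}H$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{susp} with $A=\bD^{k-1}$ and $B=\bD^0$. As $\pi_{A,B}$ is an equivalence, $\pi_{\bD^k,\bD^1}$ is a cobase change of $Sq$, where $q:A\bt\bD^1\to A$. So the second fiber is the fiber of $(Sq)^*$ over $c\circ Sq$. It suffices to show that $p_{k-1}:\bD^k\to A$ is a retract of $q$ over $A$.

Let $t$ be the top basis element of $A$. Define a chain map $r:A\bt\bD^1\to\bD^k$ as follows. For $b\neq t$ put $r(b\ot v_\pm)=b$ and $r(b\ot e)=0$. Send $t\ot e$ to the top element, and $t\ot v_\alpha$ to the $(k-1)$-dimensional basis element of sign $(-1)^{k-1}\alpha$. Then $p_{k-1}r=q$. The composite of the atom $\at{t\ot e}$ with $r$ is the unique nonidentity $k$-cell of $\bD^k$. So this atom is a section of $r$.
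\end{proof}

A map of spaces is a monomorphism if and only if its fibers over points of its image are contractible. We conclude:

\begin{corollary}\label{sharp}
If $\Map(X\times Y,H)\to\Map(X\bt Y,H)$ is a monomorphism for all $X,Y$, then $H$ is $1$-separated.
\end{corollary}

\subsection{The range of the embedding}

\begin{theorem}\label{embed}
The functor $j$ is fully faithful on $2$-separated $\infty$-categories. A $2$-separated oriented category lies in the image if and only if all its interchangers are identities.
\end{theorem}

\begin{proof}
Let $\mO_\ot\to\Delta^\op$ be the full nonsymmetric suboperad of $(\iCat,\ot)$ on the $1$-separated objects. The lax monoidal identity gives a map $\mO_\times\to\mO_\bt$. It is an equivalence on fibers over $\Delta^\op$, and on spaces of operations it is
\[
\Map(X_1\times\cdots\times X_r,H)\to\Map(X_1\bt\cdots\bt X_r,H).
\]
For $r\leq1$ this is an equivalence. For $r\geq2$ it is a monomorphism, by induction on $r$: factor through $(X_1\bt\cdots\bt X_{r-1})\times X_r$, and use Theorem \ref{collapse} and the fact that $\Fun(X_r,H)$ is $1$-separated. So $\mO_\times$ is a subcategory of $\mO_\bt$ which contains all objects and all nullary and unary operations.

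By \cite{GHa}, a $2$-separated enriched category with space of objects $Z$ is a functor $\Delta_Z^\op\to\mO_\ot$ over $\Delta^\op$ which preserves inert maps. A functor to $\mO_\bt$ lifts to the subcategory $\mO_\times$ if and only if it sends every morphism into $\mO_\times$, and the space of lifts is then contractible. The composition operations of arity at least $2$ are composites of binary ones. So a lift exists if and only if the binary compositions factor through the cartesian product. By Theorem \ref{collapse}, this means that the interchangers are identities.

The components of a transformation between two such functors lie in the fibers over $\Delta^\op$, and hence in $\mO_\times$. So $j$ is fully faithful for fixed $Z$. Enriched categories form a cartesian fibration over spaces, with transport given by restriction along $\Delta_Z^\op\to\Delta_{Z'}^\op$. Since $j$ commutes with restriction, it is fully faithful.
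\end{proof}

\begin{lemma}\label{triangle}
Let $X,Y$ be trees and $\mu:X\bt Y\to H$ a functor. The pushout
\[
Q(\mu)=(SX\vee SY)\sqcup_{S(X\bt Y)}SH
\]
in $\OCat$ has objects $0,1,2$ and morphism objects $\Mor(0,1)=X$, $\Mor(1,2)=Y$, $\Mor(0,2)=H$, with composition $\mu$. Its endomorphism objects are $\bD^0$, and the remaining morphism objects are empty.
\end{lemma}

\begin{proof}
Form the pushout of the nerves in $\mP(\Theta_\bt)$, evaluate at $[m](a)$, and decompose according to $\phi:[m]\to[2]$. The result agrees with the nerve of $SH$ if $\phi$ jumps from $0$ to $2$, and with the nerve of $SX\vee SY$ otherwise. So it is admissible, with the stated morphism objects, and Theorem \ref{dense} applies.
\end{proof}

\begin{theorem}\label{range}
For an $\infty$-category $C$ the following are equivalent:
\begin{enumerate}
\item $C$ is $2$-separated.
\item $\Map(D,C)\to\Map(jD,jC)$ is an equivalence for every $\infty$-category $D$.
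\item This map is an equivalence for $D=\bD^{k+1}\vee\bD^2$ and every $k\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The functor $j$ does not change objects or morphism objects. So for a tree $T$, the canonical map $T^\bt\to jT$ induces $\Map(T,C)\simeq\Map(T^\bt,jC)$. Hence there is a functor $\rho:\Theta_\bt\to\Theta$ with $\rho(T^\bt)=T$ and $\N j\simeq\rho^*\N$.

Assume (1). By Theorem \ref{segal} we have $\Map(jD,jC)\simeq\Map(\N D,\rho_*\rho^*\N C)$. It therefore suffices to show that the unit $\N C\to\rho_*\rho^*\N C$ is an equivalence. At a tree $T$ the unit is $\Map(T,C)\to\Map(jT,jC)$. This is an equivalence by Theorem \ref{embed}, since $T$ is strict. So (2) holds, and (2) implies (3).

Assume (3), and let $D=S\bD^k\vee S\bD^1$. The composite
\[
\Map(D,C)\to\Map(jD,jC)\to\Map(D^\bt,jC)
\]
is an equivalence, so the second map is one. By Lemma \ref{triangle} we have $jD\simeq Q(\pi_{\bD^k,\bD^1})$. Let $c$ be a $k$-cell of $H=\Mor_C(x,y)$. Consider the functor $D\to C$ which is $c$ on $S\bD^k$ and constant on $S\bD^1$. The fiber of the second map over this functor is the fiber of $\pi^*$ in Lemma \ref{fiber}. So the fiber of $H_k\to H_{k+1}$ over $\id_c$ is contractible. Thus every $H$ is $1$-separated, which is (1).
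\end{proof}

\begin{remark}
The category of enriched functors $D\to C$ represents $K\mapsto\Map(K\ot D,C)$, where $K$ is a category and $K\ot D$ has morphism objects $\Map_K(a,b)\times\Mor_D(x,y)$. The products $\bt$ and $\times$ agree when one factor is a space, so $j$ commutes with $K\ot(-)$. Hence for $2$-separated $C$ the functor $j$ also induces equivalences on categories of enriched functors into $C$.
\end{remark}

\begin{example}\label{counter}
Let $K$ be the nonunivalent category with a contractible space of objects and the circle group as its endomorphisms. The map $K_0\to K_1$ is $*\to\bS^1$, which is not a monomorphism. So $SK$ is not $1$-separated and $SSK$ is not $2$-separated. By Lemma \ref{fiber}, $\bD^1\bt\bD^1\to\bD^1\times\bD^1$ is not an epimorphism in $\iCat$. By Theorem \ref{range}, $j$ is not fully faithful on $\iCat$.

The proof of \cite[Theorem 4.1.9]{GH} uses that the fully faithful functor $C\to\Fun(\bD^1,C)$ is a monomorphism. On spaces of objects this is $C_0\to C_1$, so that step needs a hypothesis such as univalence.
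\end{example}

Finally, none of the conditions in Theorem \ref{embed} follows from the others.

\begin{theorem}\label{indep}
For all $m,n\geq1$ there is a univalent oriented category with three objects which has a noninvertible interchanger of type $(m,n)$, and whose interchangers of all other types are identities.
\end{theorem}

\begin{proof}
Let $H$ be the strict $\infty$-category with one cell in each dimension below $m+n$, the monoid $\mathbb N$ of $(m+n)$-cells, and only identities above. Define $\mu:\bD^m\bt\bD^n\to H$ by sending an $(m+n)$-cell $z$ to the coefficient of the top basis element in $[z]$. This is a functor because $[z]$ is additive.

The oriented category $Q(\mu)$ of Lemma \ref{triangle} is strict and has no invertible cells other than identities, so it is univalent. An interchanger involving an endomorphism object is an identity, because these objects are $\bD^0$. The interchanger of cells $x$ of $\bD^m$ and $y$ of $\bD^n$ has top entry $[x]\ot[y]$. So $\mu$ sends it to an identity unless $x$ and $y$ are the two top cells. In that case it has type $(m,n)$, and its image is the noninvertible element $1\in\mathbb N$.
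\end{proof}

\begin{thebibliography}{99}\setlength{\itemsep}{0pt}

\bibitem{AGH} F.~Abell\'an, A.~Gagna and R.~Haugseng, \emph{Straightening for lax transformations and adjunctions of $(\infty,2)$-categories}, arXiv:2404.03971.

\bibitem{AGG} D.~Ara, M.~Groth and J.~J.~Guti\'errez, \emph{On autoequivalences of the $(\infty,1)$-category of $\infty$-operads}, arXiv:1312.4994.

\bibitem{AM} D.~Ara and G.~Maltsiniotis, \emph{Joint et tranches pour les $\infty$-cat\'egories strictes}, M\'em. Soc. Math. Fr. 165 (2020).

\bibitem{BSP} C.~Barwick and C.~Schommer-Pries, \emph{On the unicity of the theory of higher categories}, J. Amer. Math. Soc. 34 (2021).

\bibitem{Be} C.~Berger, \emph{A cellular nerve for higher categories}, Adv. Math. 169 (2002).

\bibitem{Ca1} T.~Campion, \emph{Cubes are dense in $(\infty,\infty)$-categories}, arXiv:2209.09376.

\bibitem{Ca2} T.~Campion, \emph{An $(\infty,n)$-categorical pasting theorem}, arXiv:2311.00200.

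\bibitem{Ca3} T.~Campion, \emph{The Gray tensor product of $(\infty,n)$-categories}, arXiv:2311.00205.

\bibitem{CM} D.-C.~Cisinski and G.~Maltsiniotis, \emph{La cat\'egorie $\Theta$ de Joyal est une cat\'egorie test}, J. Pure Appl. Algebra 215 (2011).

\bibitem{GHa} D.~Gepner and R.~Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. 279 (2015).

\bibitem{GH} D.~Gepner and H.~Heine, \emph{Oriented category theory}, arXiv:2510.10504.

\bibitem{GH2} D.~Gepner and H.~Heine, \emph{An oriented Street--Roberts conjecture}, arXiv:2606.29373.

\bibitem{KN} S.~Keidar and L.~Neuhauser, \emph{The Gray product of $(\infty,n)$-categories via lax grids}, arXiv:2606.27574.

\bibitem{Lo1} F.~Loubaton, \emph{Categorical theory of $(\infty,\omega)$-categories}, arXiv:2406.05425.

\bibitem{Lo2} F.~Loubaton, \emph{Effectivity of generalized double $\infty$-categories}, arXiv:2503.19242.

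\bibitem{Re} C.~Rezk, \emph{A cartesian presentation of weak $n$-categories}, Geom. Topol. 14 (2010).

\bibitem{St} R.~Steiner, \emph{Omega-categories and chain complexes}, Homology Homotopy Appl. 6 (2004).

\end{thebibliography}

\end{document}
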